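\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hib}{H^\infty(\D^2)}

\begin{document}

\title{A Poisson Formula on Distinguished Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agler and McCarthy proved that, for two commuting contractive matrices
without unimodular eigenvalues, the bidisk in And\^o's inequality can be
replaced by a distinguished variety. We prove this with linear algebra and
one integral over the circle. A single linear identity shows both that the
variety is distinguished and that it carries a Poisson formula for the
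matrices. The formula also gives a short proof of their uniqueness theorem
for extremal Pick problems.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note concerns algebraic curves in the bidisk $\D^2$ that reach its
boundary only at the torus $\T^2$.

\begin{definition}
Let $V$ be the set of zeros in $\D^2$ of a polynomial in two variables.
We call $V$ a {\em distinguished variety} if it is non-empty and
$\overline V\cap\partial(\D^2)\subseteq\T^2$.
\end{definition}

Write $\|p\|_X$ for the supremum of $|p|$ on $X$. For a commuting pair of
contractions $T=(T_1,T_2)$, T.~And\^o \cite{and} proved that
$\|p(T)\|\le\|p\|_{\D^2}$ for all polynomials $p$. J.~Agler and
J.~McCarthy \cite[Thm.~3.1]{am} discovered that, for matrices with no
eigenvalues on $\T$, one distinguished variety $V$ gives
$\|p(T)\|\le\|p\|_V$ for all $p$. Our main purpose is to give a simpler
proof of this result, which is Theorem~\ref{thm1} below.

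The original proof dilates diagonalizable pairs, and reaches the other
pairs through a density theorem and a limit of varieties. The simplest
proof we know of in the literature is that of B.~K.~Das and J.~Sarkar
\cite{ds}, which avoids the approximation. They obtain a matrix inner
function $\Psi$ from a unitary matrix $U$, and show by a series expansion
that multiplication by $z$ and $\Psi$ on a Hardy space dilates $T$. To
get a variety that is distinguished, they split $\Psi$ into a constant
unitary part and a pure part, show that the pure part has no unimodular
eigenvalues in $\D$, and eliminate the unitary part using the minimality
of the dilation. Another route goes through the Berger--Coburn--Lebow
model \cite{dss}; it needs a purity condition, which was verified by
S.~Sarkar \cite{ss}.

We use the same $U$ and $\Psi$ as Das and Sarkar, but replace the rest of
the argument by the identity
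\begin{equation}\label{key}
E_1\Psi(z)-T_2E_1=(z-T_1)E_2Y(z),\qquad |z|\le1 .
\end{equation}
Here $E_rE_r^*=I-T_rT_r^*$, and $Y$ is rational. The identity comes from
multiplying the equation that defines $U$ by a vector. Because it contains
$T_1$ and $T_2$ themselves, it lets us apply the hypothesis on their
eigenvalues directly: this rules out poles of $\Psi$ on $\T$ and
unimodular eigenvalues of $\Psi$ in $\D$. Dividing it by $z-T_1$ and
integrating gives a Poisson formula for $p(T)$, and the inequality follows.
There is nothing to decompose or approximate, and we need no theorem about
dilations, inner functions or the representation of varieties.

The construction of $U$ goes back to \cite{and} and \cite{am}. The Poisson
formula is what one gets by compressing the dilation in \cite{ds}, so it is
the derivation that we offer as new. In one variable it is the formula
behind E.~Heinz's proof of von Neumann's inequality \cite{hei}; see also
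\cite{cha}.

The second main result of Agler and McCarthy \cite[Thm.~4.1]{am} says that
all solutions of a minimal extremal Pick problem on $\D^2$ agree on a
distinguished variety through the nodes. Their proof extends a kernel
continuously along a variety, perturbs the data, and uses a rational
solution to spread uniqueness from a neighborhood of the nodes. (For the
symmetrized bidisk, see \cite{dks}.) In Section~\ref{sec2} we deduce the
result instead from the case of equality in the Poisson formula, following
D.~Sarason's use of a norm-attaining vector on the disk \cite{sar}. Like
the original proof, ours starts from Agler's criterion for solvability.

\section{And\^o's inequality on a variety}\label{sec1}

We write $\sigma(A)$ for the spectrum of $A$, and $m$ for normalized arc
length on $\T$.

\begin{theorem}\label{thm1}
Suppose $T=(T_1,T_2)$ is a commuting pair of contractions on $\C^N$ whose
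eigenvalues all lie in $\D$. Then some distinguished variety $V$ satisfies
\[
\|p(T)\|\le\|p\|_V\qquad\text{for every } p\in\C[z,w].
\]
\end{theorem}

\begin{proof}
(Step 1: two identities.) Factor $I-T_rT_r^*=E_rE_r^*$ with
$E_r:\C^{d_r}\to\C^N$ injective; $d_r\ge1$ because $T_r$ is not unitary.
The block rows $L=[\,E_1\ \ T_1E_2\,]$ and $M=[\,T_2E_1\ \ E_2\,]$ satisfy
\[
LL^*=I-T_1T_2(T_1T_2)^*=MM^* .
\]
So the isometry $M^*h\mapsto L^*h$ extends to a unitary $U$ on
$\C^{d_1}\oplus\C^{d_2}$, and $LU=M$. Consider the equation
\begin{equation}\label{sys}
U\begin{pmatrix}x\\ zy\end{pmatrix}=\begin{pmatrix}x'\\ y\end{pmatrix},
\qquad\text{where}\quad U=\begin{pmatrix}A&B\\ C&D\end{pmatrix},
\quad |z|\le 1 .
\end{equation}
Taking norms in (\ref{sys}), and multiplying it by $L$, give respectively
\begin{align}
\|x\|^2-\|x'\|^2&=(1-|z|^2)\,\|y\|^2,\label{a}\\
E_1x'-T_2E_1x&=(z-T_1)E_2\,y.\label{b}
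\end{align}

(Step 2: the variety.) The matrix $I-zD$ is invertible for $|z|\le1$.
Indeed, if $y=zDy$, then (\ref{sys}) holds with $x=0$ and $x'=zBy$. When
$|z|<1$, (\ref{a}) gives $y=0$. When $|z|=1$, it gives $x'=0$, so
$(z-T_1)E_2y=0$ by (\ref{b}), and again $y=0$.

Thus, for each $x$, equation (\ref{sys}) is solved by $y=Y(z)x$ and
$x'=\Psi(z)x$, where
\[
Y(z)=(I-zD)^{-1}C,\qquad \Psi(z)=A+zBY(z)
\]
are rational with no poles in $\overline\D$. Now (\ref{b}) becomes
(\ref{key}), and (\ref{a}) shows that $\Psi(z)$ is unitary for $z\in\T$.

For $z\in\D$, the eigenvalues of $\Psi(z)$ lie in $\D$. For if $x'=wx$ with
$|w|\ge1$, then (\ref{a}) gives $y=0$, so $(w-T_2)E_1x=0$ by (\ref{b}),
and $x=0$. Therefore
\[
V=\{(z,w): z\in\D,\ w\in\sigma(\Psi(z))\}
\]
is a non-empty subset of $\D^2$. It is the set of zeros in $\D^2$ of the
polynomial $\det(I-zD)^{d_1}\det(\Psi(z)-w)$. By continuity of eigenvalues,
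$\overline V\setminus V$ consists exactly of the points $(z,w)$ with
$z\in\T$ and $w\in\sigma(\Psi(z))$. For these $z$ the matrix $\Psi(z)$ is
unitary, so $V$ is distinguished and
\begin{equation}\label{bound}
\|p(z,\Psi(z))\|=\max_{w\in\sigma(\Psi(z))}|p(z,w)|\le\|p\|_V,
\qquad z\in\T .
\end{equation}

(Step 3: the Poisson formula.) For $z\in\T$, let
\[
R(z)=(z-T_1)^{-1}E_1=\sum_{n\ge0}z^{-n-1}T_1^nE_1 .
\]
The series converges uniformly, and
\begin{equation}\label{mass}
\int_\T RR^*\,dm=\sum_{n\ge0}T_1^n(I-T_1T_1^*)T_1^{*n}=I .
\end{equation}
By the definition of $R$ and by (\ref{key}),
\[
Rz=T_1R+E_1,\qquad R\Psi=T_2R+E_2Y .
\]
Induction on the degree of $p$ therefore gives $R\,p(z,\Psi)=p(T)R+G$, with
$G$ holomorphic on a neighborhood of $\overline\D$. As $R^*$ contains only
strictly positive powers of $z$, we have $\int GR^*\,dm=0$. Hence
\begin{equation}\label{poisson}
p(T)=\int_\T R(z)\,p(z,\Psi(z))\,R(z)^*\,dm(z).
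\end{equation}
By (\ref{bound}), the Cauchy--Schwarz inequality and (\ref{mass}),
\[
|\la p(T)h,k\ra|\le\|p\|_V\int_\T\|R^*h\|\,\|R^*k\|\,dm
\le\|p\|_V\,\|h\|\,\|k\| . \qedhere
\]
\end{proof}

\noindent{\bf Remark 1.} The same $V$ works for matrix-valued polynomials.
Apply (\ref{poisson}) to each entry, and note that for $z\in\T$ the block
matrix $p(z,\Psi(z))$ is unitarily equivalent to a direct sum of matrices
$p(z,w)$ with $w\in\sigma(\Psi(z))$. Formulas (\ref{mass}) and
(\ref{poisson}) also show that multiplication by $z$ and $\Psi$ on
$L^2(m)\otimes\C^{d_1}$ is a unitary dilation of $T$ with spectrum in
$\overline V\cap\T^2$.

\medskip
\noindent{\bf Remark 2.} Das and Sarkar also treat operators on a Hilbert
space, and the saving in our proof does not come from restricting to
matrices. Assume that both $I-T_rT_r^*$ have finite rank, that
$T_1^{*n}\to0$ strongly, and that $T_2$ has no unimodular eigenvalue. Then
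$T_1$ has none either, and Steps 1 and 2 apply unchanged. In place of Step 3,
define $\pi(\sum x_nz^n)=\sum T_1^nE_1x_n$ on $H^2\otimes\C^{d_1}$. The sum
in (\ref{mass}) converges strongly to $I$, so $\pi$ is a co-isometry, and
$\pi(zf)=T_1\pi f$. Multiply the $n$th Taylor coefficient of (\ref{key}) on
the left by $T_1^n$, and add. The right side telescopes to $0$, so
$\pi(\Psi x)=T_2\pi x$ for constant $x$, and therefore
$\pi(\Psi f)=T_2\pi f$ for all $f$. Thus $p(T)h=\pi(p(z,\Psi)\pi^*h)$, and
(\ref{bound}) gives the inequality.

\section{Uniqueness in the Pick problem}\label{sec2}

Fix distinct {\em nodes} $\lambda_i=(\lambda_i^1,\lambda_i^2)\in\D^2$ and
{\em values} $c_i\in\C$, for $1\le i\le N$. A {\em solution} is a function
$\phi\in\hib$ with $\|\phi\|_\infty\le1$ and $\phi(\lambda_i)=c_i$ for all
$i$. The problem is {\em extremal} if solutions exist and all have norm
$1$. It is also {\em minimal} if deleting any one node allows a solution of
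norm less than $1$. Let $\U$ be the set of points of $\D^2$ at which all
solutions agree.

\begin{theorem}\label{thm2}
For a minimal extremal problem, there is a distinguished variety $W$ with
$\{\lambda_1,\dots,\lambda_N\}\subseteq W\subseteq\U$.
\end{theorem}

We shall use the following criterion of Agler \cite{ag}; a proof is in
\cite{am99}. Let $\rho>0$. The data can be interpolated by a function in
$\hib$ of norm at most $\rho$ if and only if
\begin{equation}\label{pick}
[(\rho^2-c_i\overline{c_j})K_{ij}]\ge0
\end{equation}
for every positive definite $N$-by-$N$ matrix $K$ such that
$[(1-\lambda_i^r\overline{\lambda_j^r})K_{ij}]\ge0$ for $r=1,2$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
(Step 1: an extremal pair.) Fix a polynomial $p$ with $p(\lambda_i)=c_i$.
Let $\F$ be the set of commuting pairs of contractions on $\C^N$ that are
annihilated by every polynomial vanishing at all the nodes. This set is
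compact. Given $K$ as above, choose a basis with $\la v_i,v_j\ra=K_{ij}$,
and set $T_rv_i=\lambda_i^rv_i$. Then $T\in\F$, and (\ref{pick}) says that
$\|p(T)\|\le\rho$. Since the problem is extremal, the maximum of $\|p(T)\|$
over $\F$ is therefore at least $1$. Fix $T\in\F$ and a unit vector $h$ for
which $k=p(T)h$ has $\|k\|\ge1$.

Choose polynomials $\ell_i$ with $\ell_i(\lambda_j)=\delta_{ij}$, and let
$P_i=\ell_i(T)$. Then $P_iP_j=\delta_{ij}P_i$, and
\[
\phi(T)=\sum_i\phi(\lambda_i)P_i
\]
for polynomials $\phi$. We take this as the definition of $\phi(T)$ for
$\phi\in\hib$. The eigenvalues of $T_r$ are among the $\lambda_i^r$, so
Section~\ref{sec1} supplies $E_1$, $R$, $\Psi$ and $V$.

(Step 2: the case of equality.) For $u\in\C^N$, let
$f_u(z)=E_1^*(I-zT_1^*)^{-1}u$. On $\T$ we have $R^*u=zf_u$, so by
(\ref{mass}) the map $u\mapsto f_u$ is an isometry into
$H^2\otimes\C^{d_1}$. We claim that, for all $\phi\in\hib$ and $u\in\C^N$,
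\begin{equation}\label{hinf}
\|\phi(z,\Psi)f_h\|\le\|\phi\|_\infty,\qquad
\la\phi(T)h,u\ra=\la\phi(z,\Psi)f_h,f_u\ra .
\end{equation}
Here $\phi(z,\Psi(z))$ is defined for $z\in\D$ because
$\sigma(\Psi(z))\subset\D$. For polynomials, the claim follows from
(\ref{bound}) and (\ref{poisson}). In general, the Fej\'er means $\phi_n$
of $\phi$ are polynomials of norm at most $\|\phi\|_\infty$ that tend to
$\phi$ locally uniformly. So $\phi_n(z,\Psi)f_h$ is bounded in norm and
converges pointwise on $\D$, hence weakly, to $\phi(z,\Psi)f_h$. This proves
(\ref{hinf}).

If $\phi$ is a solution, then $\phi(T)h=k$, and (\ref{hinf}) gives
\[
\|\phi(z,\Psi)f_h-f_k\|^2\le1-2\|k\|^2+\|k\|^2\le0 .
\]
So every solution satisfies
\begin{equation}\label{same}
\phi(z,\Psi(z))f_h(z)=f_k(z),\qquad z\in\D .
\end{equation}

(Step 3: the variety.) The function $f_h$ is rational and non-zero. Let $n$
be the least integer such that $f_h,\Psi f_h,\dots,\Psi^nf_h$ are linearly
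dependent over the field $\C(z)$. Write the relation as
\[
q(z,\Psi)f_h=0,\qquad q(z,w)=\sum_{j=0}^na_j(z)w^j,
\]
where the $a_j$ are polynomials with no common zero. Let $W$ be the set of
zeros of $q$ in $\D^2$.

By the choice of $n$, the vectors $\Psi(z)^jf_h(z)$, $0\le j<n$, are
independent for all $z\in\D$ outside a finite set $S$. Suppose
$(z,w_0)\in W$ and $z\notin S$. Factor $q(z,w)=(w-w_0)s(w)$, where $s$ is a
non-zero polynomial of degree less than $n$. Then $v=s(\Psi(z))f_h(z)$ is
non-zero and $\Psi(z)v=w_0v$, so $(z,w_0)\in V$. Multiplying (\ref{same})
by $s(\Psi(z))$ gives
\[
\phi(z,w_0)\,v=s(\Psi(z))f_k(z).
\]
This determines $\phi(z,w_0)$, so $(z,w_0)\in\U$. As $q(z,\cdot)$ is never
identically zero, Hurwitz's theorem shows that the points with $z\notin S$
are dense in $W$. Both $V$ and $\U$ are relatively closed in $\D^2$, so
$W\subseteq V\cap\U$.

Finally, $q(T)h=0$ by (\ref{hinf}), and so $q(\lambda_i)P_ih=0$ for each
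$i$. Suppose $P_ih=0$. By minimality, some $\psi$ of norm less than $1$
interpolates at all the other nodes. Then $k=\psi(T)h$, and (\ref{hinf})
gives $\|k\|<1$, a contradiction. Hence $q$ vanishes at every node. In
particular $W$ is non-empty, and since $W\subseteq V$, it is distinguished.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} J.~Agler, Some interpolation theorems of Nevanlinna--Pick
type, preprint, 1988.

\bibitem{am99} J.~Agler and J.~E.~McCarthy, Nevanlinna--Pick interpolation
on the bidisk, {\em J. Reine Angew. Math.} 506 (1999), 191--204.

\bibitem{am} J.~Agler and J.~E.~McCarthy, Distinguished varieties,
{\em Acta Math.} 194 (2005), 133--153; arXiv:math/0504084.

\bibitem{and} T.~And\^o, On a pair of commutative contractions,
{\em Acta Sci. Math. (Szeged)} 24 (1963), 88--90.

\bibitem{cha} I.~Chalendar, The operator-valued Poisson kernel and its
applications, {\em Irish Math. Soc. Bull.} 51 (2003), 21--44.

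\bibitem{dks} B.~K.~Das, P.~Kumar and H.~Sau, Distinguished varieties and
the Nevanlinna--Pick interpolation problem on the symmetrized bidisk,
arXiv:2104.12392.

\bibitem{ds} B.~K.~Das and J.~Sarkar, Ando dilations, von Neumann
inequality, and distinguished varieties, {\em J. Funct. Anal.} 272 (2017),
2114--2131; arXiv:1510.04655.

\bibitem{dss} B.~K.~Das, J.~Sarkar and S.~Sarkar, Factorizations of
contractions, {\em Adv. Math.} 322 (2017), 186--200; arXiv:1607.05815.

\bibitem{hei} E.~Heinz, Ein v.~Neumannscher Satz \"uber beschr\"ankte
Operatoren im Hilbertschen Raum, {\em Nachr. Akad. Wiss. G\"ottingen}
(1952), 5--6.

\bibitem{sar} D.~Sarason, Generalized interpolation in $H^\infty$,
{\em Trans. Amer. Math. Soc.} 127 (1967), 179--203.

\bibitem{ss} S.~Sarkar, Pairs of commuting pure contractions and isometric
dilation, arXiv:2105.03051.

\end{thebibliography}

\end{document}
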